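\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bp{\mathbf{p}}
\newcommand\bt{\mathbf{\Theta}}
\newcommand\spc{\mathfrak{s}}
\newcommand\spt{\mathfrak{t}}
\newcommand\Sc{\mathrm{Spin}^c}
\newcommand\PD{\mathrm{PD}}
\newcommand\cD{\mathcal{D}}
\newcommand\uc{\underline{c}}
\newcommand\uF{\underline{F}}
\newcommand\uHF{\underline{HF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Capping off open books and the full image of the contact class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capping off a boundary component $B$ of an open book gives a $2$-handle cobordism. We compute the image of the Ozsv\'ath--Szab\'o contact class under this cobordism in every $\Sc$ structure, for every open book with disconnected binding. With twisted coefficients the answer is a polynomial with explicit coefficients. Its constant term is the contact class of the original open book, and its degree is at most the fractional Dehn twist coefficient at $B$. This extends and corrects Baldwin's capping off theorem: we find the exact range in which his statement holds, and give Stein fillable counterexamples everywhere outside that range. We also obtain a sharp bound on the Giroux torsion that capping off can create.
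\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\phi)$ be an open book with disconnected binding, and let $B$ be a component of $\partial S$. Filling $B$ with a disk produces the capped off open book $(S',\phi')$. We write $(Y,\xi)$ and $(Y',\xi')$ for the contact manifolds that these open books support. A page-framed $2$-handle along $B$ gives a cobordism $W$ from $Y$ to $Y'$, and hence one from $-Y'$ to $-Y$. Baldwin's capping off theorem \cite[Theorem 1.2]{Bal} asserts that
\begin{equation}\label{eq:baldwin}
F^+_{W,\spc}\bigl(c^+(\xi')\bigr)=c^+(\xi)\qquad\text{for some }\spc\in\Sc(W).
\end{equation}
It is a standard tool, notably in the study of positive contact surgery \cite{LS,MT}.

In this paper we compute the image of the contact class in all $\Sc$ structures. We find that \eqref{eq:baldwin} reflects the constant term of a longer identity. The other terms cannot always be separated from the constant term, and when they cannot, \eqref{eq:baldwin} may fail.

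Two integers control the answer. Let $D$ be the core of the $2$-handle, and let $K\subset Y'$ be the boundary of its cocore. Define $d\geq0$ by
\[
\{K\cdot A : A\in H_2(Y';\Z)\}=d\,\Z .
\]
Thus $d=0$ exactly when $K$ is rationally null-homologous. Next, let $t_B$ be the right-handed Dehn twist about $B$. For two arcs with the same initial point on $B$, write $a^*\geq a$ if $a^*$ is isotopic to $a$ rel endpoints or lies to its right at that point. For an arc $a$ from $B$ to another boundary component, set
\[
v(a)=\max\{m\in\Z:\phi(a)\geq t_B^m(a)\},\qquad v=\min_a v(a).
\]
If $\tau$ is the fractional Dehn twist coefficient of $\phi$ at $B$, then
\begin{equation}\label{eq:fdtc}
v(a)\leq\tau\leq v(a)+1
\end{equation}
for every such $a$ \cite[Section 4]{IK}. So $v=\lfloor\tau\rfloor$, except that $v$ may be $\tau-1$ when $\tau$ is an integer.

We work over $\F=\Z/2$. Throughout, $HF$ stands for either $\widehat{HF}$ or $HF^+$, and $c$ for the corresponding contact invariant. Let $R=\F[q,q^{-1}]$, and let $\uHF(-Y')$ be Floer homology with coefficients in $R$, twisted by $A\mapsto q^{K\cdot A}$. It contains the twisted contact class $\uc(\xi')$, which is defined up to a power of $q$ \cite{OSgenus}. Weighting triangles by their intersection number with the cocore gives an $R$-linear map
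\[
\uF_W:\uHF(-Y')\to HF(-Y)\otimes_\F R .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There are classes $c_1,\dots,c_v\in HF(-Y)$, each represented by a single explicit generator, such that for a suitable normalization of $\uc(\xi')$,
\[
\uF_W\bigl(\uc(\xi')\bigr)=c(\xi)+\sum_{m=1}^{v}q^mc_m .
\]
Put $c_0=c(\xi)$, and put $c_m=0$ for all remaining $m$. Then there are $\spc_0\in\Sc(W)$ and an orientation of $D$ such that, with $\spc_j=\spc_0+j\,\PD[D]$,
\[
F_{W,\spc_j}\bigl(c(\xi')\bigr)=\sum_{m\,\in\, j+d\Z}c_m\qquad\text{for all } j\in\Z .
\]
Every other $\Sc$ structure on $W$ sends $c(\xi')$ to zero.
\end{theorem}

The generators are described in Proposition \ref{prop:count}. The degree bound is attained for every pair $d,v\geq0$ (Remark \ref{rem:sharp}). Since $HF(-Y)\otimes R$ is a free $R$-module, we have an immediate consequence.

\begin{corollary}\label{cor:nontorsion}
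If $c(\xi)\neq0$, then $\uc(\xi')$ is not an $R$-torsion element.
\end{corollary}

Theorem \ref{thm:main} also settles when the untwisted statement \eqref{eq:baldwin} is valid.

\begin{theorem}\label{thm:range}
\leavevmode
\begin{enumerate}
\item If $d=0$ or $v<d$, then $F_{W,\spc_0}(c(\xi'))=c(\xi)$. If $v\leq0$, and in particular if $\tau<1$, then the total map $F_W=\sum_\spc F_{W,\spc}$ also sends $c(\xi')$ to $c(\xi)$.
\item For every pair of integers $1\leq d\leq v$, there is an open book with these invariants for which no $\spc\in\Sc(W)$ satisfies $F_{W,\spc}(c(\xi'))=c(\xi)$. Its page has genus one and two boundary components, and its monodromy is a product of right-handed Dehn twists.
\end{enumerate}
\end{theorem}

Part (1) is read off from Theorem \ref{thm:main}. It shows that applications of \eqref{eq:baldwin} in which $K$ is rationally null-homologous are unaffected. Remark \ref{rem:gap} locates the step in \cite{Bal} that needs this hypothesis.

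The bound on the degree has a geometric consequence which the constant term alone does not see.

\begin{theorem}\label{thm:torsion}
Suppose that $\widehat c(\xi)\neq0$, and that $\xi'$ is obtained from some contact structure by full Lutz twists along pre-Lagrangian tori $T_1,\dots,T_k$. Then $K\cdot T_j\neq0$ for all $j$, and
\[
\sum_{j=1}^k|K\cdot T_j|\leq v\leq\tau .
\]
The first inequality is sharp. For each $k\geq1$ there is an open book with $v=k$ which supports the Stein fillable contact structure on $\#^2(S^1\times S^2)$, and which caps off to the Stein fillable structure on $T^3$ modified by $k$ full Lutz twists.
\end{theorem}

In these examples $c^+(\xi)\neq0$, while $c^+(\xi')=0$ by \cite{GHV}. So the vanishing statement \cite[Corollary 1.3]{Bal} also fails in general, and Corollary \ref{cor:nontorsion} is the form of it that holds without hypotheses.

Let us compare these results with earlier work. Our triple diagram, and its local analysis away from $B$, are Baldwin's. Mark and Tosun \cite{MT} extend his argument to rational surgeries on null-homologous knots and identify the relevant $\Sc$ structure. Symplectic structures on $W$ are constructed in \cite{GS,Wen}, and Echeverria \cite{Ech} proves that the monopole contact class is natural under strong symplectic cobordisms. These naturality theorems concern one distinguished $\Sc$ structure. The idea of measuring boundary twisting by the twisted Floer homology of the capped off manifold is due to Hedden and Mark \cite{HM}. Reinoso \cite{Rei} studies twist coefficients under capping off, and Binns and Hubbard \cite{BH} use a diagram like ours to relate twist coefficients to ranks of link Floer homology.

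We do not determine in general which of the classes $c_0,\dots,c_v$ vanish. Already $c_0$ can vanish for open books with arbitrarily large twist coefficients \cite{BE}. Corollary \ref{cor:degree} gives a sufficient condition for the degree to be exactly $v$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{The triple diagram and the twisted contact class}

Fix an arc $a_1=a$ from $B$ to another boundary component $B'$. Complete it to a system of disjoint arcs $a_1,\dots,a_n$ that cut $S$ into a disk, with $a_2,\dots,a_n$ disjoint from $B$. Sliding the ends of $a_i$ a little along the oriented boundary gives an arc $a_i'$ that crosses $a_i$ once. For $i\geq2$, sliding a little further gives an arc $a_i''$ that crosses each of $a_i$ and $a_i'$ once. On $\Sigma=S_{1/2}\cup-S_0$, set
\[
\alpha_i=a_i\cup a_i,\qquad \beta_i=a_i'\cup\phi(a_i'),\qquad \gamma_i=a_i''\cup\phi(a_i'')\quad(i\geq2),
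\]
where the first arc of each pair lies in $S_{1/2}$ and the second in $S_0$. Let $\gamma_1\subset S_{1/2}$ be a curve that cuts off a collar $N$ of $B$ which does not contain $a_1\cap a_1'$. We choose $\phi$ in its isotopy class so that $\phi(a_1')$ meets $a_1$ minimally. Put a basepoint $z$ in the large region of $S_{1/2}\setminus N$. Put a second basepoint $w$ in $N$, outside the thin strip between $a_1$ and $a_1'$.

The diagram $(\Sigma,\beta,\gamma,\alpha,z)$ represents $W$ \cite[Section 2]{Bal}. Let
\[
\theta_i\in\beta_i\cap\gamma_i,\qquad x_i\in\gamma_i\cap\alpha_i,\qquad y_i\in\beta_i\cap\alpha_i
\]
be the intersection points in $S_{1/2}$, and let $\bt$, $\bx$, $\by$ be the corresponding generators. Then $\bt$ is the top generator for $(\beta,\gamma)$, and $\by$ represents $c(\xi)$ \cite{HKM}. The points $\theta_i,x_i,y_i$ are the vertices of a small triangle $\Delta_i\subset S_{1/2}$, and $\Delta_1+\dots+\Delta_n$ is the domain of a Whitney triangle.

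For $i\geq2$, six regions touch $\Delta_i$. Two of them contain $z$: the one across the $\beta$ side, and the one diagonally opposite $\Delta_i$ at $x_i$. For $i=1$, let $\Phi\subset S_{1/2}$ be the closure of the thin region between $a_1$ and $a_1'$ that runs from $y_1$ to $B'$. The subsurface
\[
Z=S_0\cup N\cup\Phi\subset\Sigma
\]
is homeomorphic to $S$.

\begin{lemma}\label{lem:domain}
Every non-negative triply-periodic domain with $n_z=0$ is zero, so the diagram is weakly admissible.

Let $\cD$ be the non-negative domain of a Whitney triangle from $\bt,\bx$ to a generator $\bp$, with $n_z(\cD)=0$ and $n_w(\cD)=m$. Then $y_2,\dots,y_n\in\bp$ and
\[
\cD=\cD_1+\Delta_2+\dots+\Delta_n,
\]
where $\cD_1$ vanishes on and around $\Delta_2,\dots,\Delta_n$. If $m=0$, then $\cD_1=\Delta_1$. If $m\geq1$, then $\cD_1$ is supported in $Z$ and has multiplicity $m-1$ on the thin strip of $N$.
\end{lemma}

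\begin{proof}
Fix $i\geq2$. Let $k_0$ be the multiplicity of $\cD$ on $\Delta_i$. Let $k_1$ and $k_4$ be its multiplicities diagonally opposite $\Delta_i$ at $\theta_i$ and $y_i$. Let $k_2$ and $k_3$ be its multiplicities across the $\gamma$ and $\alpha$ sides. The conditions at the three vertices are
\begin{equation}\label{eq:local}
k_0+k_1=k_2+1,\qquad k_0=k_2+k_3+1,\qquad k_0+k_4=k_3+\epsilon,
\end{equation}
where $\epsilon=1$ if $y_i\in\bp$ and $\epsilon=0$ otherwise. The first two equations give $k_1=k_3=0$ and $k_0\geq1$. The third then gives $k_0=\epsilon=1$ and $k_4=0$, and so $k_2=0$.

For $i=1$, let $l_0,l_1,l_2$ be the multiplicities on $\Delta_1$, on $\Phi$, and on the thin strip of $N$. The rest of $N$ has multiplicity $m$. The conditions at $\theta_1$ and $y_1$ are
\begin{equation}\label{eq:local1}
l_0+m=l_2+1,\qquad l_0+l_1=\epsilon\leq1 .
\end{equation}

A periodic domain satisfies \eqref{eq:local} and \eqref{eq:local1} with the terms $1$ and $\epsilon$ deleted. If it is non-negative, then all the $k_j$ vanish, as do $l_0$ and $l_1$. Its boundary is therefore a multiple of $\gamma_1$. As $\gamma_1$ is non-separating, the domain is zero.

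Return to $\cD$. If $l_0=1$, then $\bp=\by$, and $\cD-\sum_i\Delta_i$ is a non-negative periodic domain. It is therefore zero, and $m=0$. If $l_0=0$, then $m=l_2+1\geq1$, and $\cD_1$ vanishes on $S_{1/2}$ outside $N\cup\Phi$.
\end{proof}

A short arc from $z$ to $w$ crosses $\gamma_1$ once and meets no other curve. Hence $(\Sigma,\gamma,\alpha,z,w)$ is a diagram for $K$. We give every disk and triangle the weight $q^{n_w-n_z}$. For $(\gamma,\alpha)$ this produces the complex which computes $\uHF(-Y')$. For $(\beta,\alpha)$ and $(\beta,\gamma)$ the weights are trivial, because $z$ and $w$ lie in a common region of each of these diagrams. The weighted triangle count is thus a chain map $\underline f$, and it induces $\uF_W$. Setting $q=1$ recovers the untwisted complexes and maps.

\begin{lemma}\label{lem:x}
No non-zero, non-negative domain with $n_z=0$ leaves $\bx$, and the cycle $\bx$ represents $\uc(\xi')$.
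\end{lemma}

\begin{proof}
For $i\geq2$, both outgoing quadrants at $x_i$ contain $z$. The point $x_1$ is the only point where $\gamma_1$ meets an $\alpha$ curve. So a non-negative domain that leaves $\bx$ and avoids $z$ is periodic, and hence zero.

Compressing $\Sigma$ along $\gamma_1$ and erasing $\alpha_1$ gives the diagram of \cite{HKM} for $(S',\phi')$, with contact generator $\{x_2,\dots,x_n\}$. Our diagram becomes a stabilization of such a diagram once we slide the other $\gamma_i$ over $\gamma_1$ to make them disjoint from $\alpha_1$. These handleslides can be done inside $S_0\cup N$. Equations \eqref{eq:local} then apply to each handleslide triple, and show that a non-negative triangle from $\bx$ avoiding $z$ is the small one in the last $n-1$ coordinates. What remains of its domain has boundary on $\alpha_1$, $\gamma_1$ and a small translate of $\gamma_1$. Since $\Sigma\setminus(\alpha_1\cup\gamma_1)$ is connected, this remainder lies between $\gamma_1$ and its translate, and is again the small triangle. Each handleslide map therefore carries $\bx$ to a unit multiple of the corresponding generator, for any system of twisted coefficients.
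\end{proof}

In the plus theory, a generator $\bp$ always means $[\bp,0]$. In both theories, then, only triangles with $n_z=0$ contribute to $\underline f(\bx)$.

\subsection{Counting the triangles}

The curves $\alpha_1$ and $\beta_1$ meet $Z$ in arcs. These start at the points $x_1$ and $\theta_1$ of the boundary component $\gamma_1$, and they both end at $y_1$. In the universal cover $\widetilde Z$, fix a lift $\widetilde\gamma$ of $\gamma_1$. Let $\widetilde\alpha_m$, for $m\in\Z$, be the lifts of the first arc that start on $\widetilde\gamma$. We number them from left to right, as seen looking into $S$ from $B$. Let $\widetilde\beta$ be the lift of the second arc that starts just to the right of $\widetilde\alpha_0$.

Lift $t_B^m(a)$ and $\phi(a)$ starting from the foot of $\widetilde\alpha_0$. These lifts end where $\widetilde\alpha_m$ and $\widetilde\beta$ end, respectively. Recall that $\phi(a_1')$ and $a_1$ meet minimally. It follows that for $m\geq1$,
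\[
\widetilde\beta\cap\widetilde\alpha_m\neq\emptyset
\iff \phi(a)\geq t_B^m(a)
\iff m\leq v(a),
\]
and that the intersection is then a single point. Let $p_m\in\beta_1\cap\alpha_1$ be its projection. (It is $y_1$ when $\phi(a)$ is isotopic to $t_B^m(a)$.) Let $P_m\subset\widetilde Z$ be the triangle cut out by $\widetilde\gamma$, $\widetilde\beta$ and $\widetilde\alpha_m$. Finally, put
\[
\by_m=\{p_m,y_2,\dots,y_n\}.
\]

\begin{proposition}\label{prop:count}
For a generic almost complex structure close to a symmetric product structure,
\[
\underline f(\bx)=\by+\sum_{m=1}^{v(a)}q^m\,\by_m .
\]
\end{proposition}

\begin{proof}
Fix a complex structure $j$ on $\Sigma$. We first find all $\mathrm{Sym}^n(j)$-holomorphic triangles with vertices $\bt,\bx$ and $n_z=0$, whatever their Maslov index.

Such a triangle is given by an $n$-fold branched cover $G$ of the standard triangle, together with a holomorphic map $G\to\Sigma$. By Lemma \ref{lem:domain}, for each $i\geq2$ the closed triangle $\Delta_i$ is a component of the image and is covered once. Its preimage is a component of $G$ with one side over each side of the standard triangle, so it accounts for one sheet of the cover. The one remaining sheet is a holomorphic triangle $u$ in $\Sigma$, with sides on $\beta_1,\gamma_1,\alpha_1$ and with domain $\cD_1$.

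Let $m=n_w(\cD_1)$. If $m=0$, then $u$ is the Riemann map onto $\Delta_1$. If $m\geq1$, then $u$ maps into $Z$. Lift it to $\widetilde Z$ so that its vertex $\theta_1$ goes to the foot of $\widetilde\beta$. By Lemma \ref{lem:domain}, the $\gamma$ side of $u$ covers the long arc of $\gamma_1\setminus\{\theta_1,x_1\}$ algebraically $m$ times, and the short arc $m-1$ times. A path in $\widetilde\gamma$ from the foot of $\widetilde\beta$ to the foot of $\widetilde\alpha_k$ covers these arcs $k$ and $k-1$ times. Hence the lift has its $\alpha$ side on $\widetilde\alpha_m$. Its third vertex lies in $\widetilde\beta\cap\widetilde\alpha_m$, so $m\leq v(a)$. The boundary of the lift winds once around $P_m$ and not around any other point. The lift is therefore the Riemann map onto $P_m$.

Conversely, $\Delta_1$ and each $P_m$ with $1\leq m\leq v(a)$ give exactly one holomorphic triangle. The resulting triangles in $\mathrm{Sym}^n(\Sigma)$ are products of immersed triangles with convex corners and pairwise disjoint images. They have Maslov index zero and are cut out transversely.

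It remains to check that a small perturbation creates no further triangles. By Gromov compactness, it is enough to exclude broken $\mathrm{Sym}^n(j)$-holomorphic triangles with $n_z=0$. There are no sphere bubbles or boundary degenerations, since these cover $z$. The total domain of a broken triangle satisfies Lemma \ref{lem:domain}. A non-constant disk for $(\beta,\gamma)$ would cover one of the thin bigons between $\beta_i$ and $\gamma_i$, for some $i\geq2$. It would then cover a region adjacent to $\Delta_i$, which the lemma forbids. No disk leaves $\bx$, by Lemma \ref{lem:x}.

The triangle component is thus one of those found above, and any remaining disks start at its output. These disks have $n_w=0$. If $m=0$, Lemma \ref{lem:domain} shows that their domains vanish. If $m\geq1$, it shows that their domains are supported in $Z$, so the disks are constant in the last $n-1$ coordinates. The first coordinate of a disk leaving $\by_m$ then lifts to a bigon with sides on $\widetilde\beta$ and $\widetilde\alpha_m$. These arcs meet only once, so the bigon is constant.
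\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $a$ with $v(a)=v$. The differential on the target of $\underline f$ does not involve $q$, so each $\by_m$ is a cycle. Let $c_m$ be its class. The first formula follows from Lemma \ref{lem:x} and Proposition \ref{prop:count}.

Only those $\Sc$ structures on $W$ that extend $\spt_{\xi'}$ can act non-trivially on $c(\xi')$. They form one orbit of $H^2(W,Y')\cong H_2(W,Y)=\Z[D]$. The stabilizer is the image of $H_2(Y')\to H_2(W,Y)$, which is $d\,\Z[D]$.

Let $\spc_0$ be the $\Sc$ structure of $\sum_i\Delta_i$. The $\Sc$ structures of two triangles with vertices $\bt,\bx$ differ by the Poincar\'e dual of the relative cycle in $(W,Y)$ determined by the difference of their domains \cite[Section 8]{OSdisks}. The multiplicity of this cycle along $D$ is the coefficient of $\gamma_1$ in the boundary of that difference. This coefficient is the difference of the values of $n_w-n_z$. So, for one orientation of $D$, the triangle of weight $q^m$ represents $\spc_0+m\,\PD[D]$. Setting $q=1$ gives the second formula.
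\end{proof}

We write $C_\phi(q)=\sum_mq^mc_m$ for the polynomial in Theorem \ref{thm:main}. When $c(\xi)\neq0$, its normalization is forced by the constant term.

\begin{remark}\label{rem:gap}
The last part of the proof of \cite[Proposition 2.3]{Bal} compares two triangles in the same $\Sc$ structure. It discards the periodic domain for $(\gamma,\alpha)$ by which they may differ. When $d>0$, such a domain can have $\gamma_1$ in its boundary. The triangles $P_d,P_{2d},\dots$ then lie in the same $\Sc$ structure as $\Delta_1$.
\end{remark}

\subsection{Several boundary components}

The untwisted statement \eqref{eq:baldwin} is often applied several times in a row. The following proposition can be used in its place.

\begin{proposition}\label{prop:several}
Let $(Y',\xi')$ be obtained by capping off $k$ boundary components of $(S,\phi)$, leaving at least one. Twist by one variable $q_j$ for each of the $k$ cocores. Then $\uF_W(\uc(\xi'))$, suitably normalized, is a polynomial in $q_1,\dots,q_k$ with constant term $c(\xi)$.
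\end{proposition}

\begin{proof}
Choose the arcs so that, for $j\leq k$, the arc $a_j$ is the only one meeting the $j$th capped component, and so that it ends on a component which is not capped. Define $\gamma_j$ and $w_j$ in the same way as $\gamma_1$ and $w$. Equations \eqref{eq:local1} now hold for each $j\leq k$, and equations \eqref{eq:local} hold for the other indices. The curves $\gamma_1,\dots,\gamma_k$ are homologically independent, so admissibility and Lemma \ref{lem:x} follow as before.

The exponents $n_{w_j}$ of a holomorphic triangle are non-negative. If they all vanish, then $l_0=1$ for each $j\leq k$. The domain then exceeds $\sum_i\Delta_i$ by a non-negative periodic domain, and so it equals $\sum_i\Delta_i$.
\end{proof}

For instance, a planar open book caps off to the disk open book of $S^3$. Taking constant terms shows that $c^+(\xi)$ lies in the image of every power of $U$. So Baldwin's derivation of the planarity obstruction of \cite{OSS} goes through.

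\section{Capping off and boundary twists}

The open books $(S,\phi)$ and $(S,\phi\,t_B^{-1})$ have the same capping. Let $(Y_-,\xi_-)$ be supported by the second one, and let $W_-$ be its capping cobordism. Legendrian surgery on a curve parallel to $B$ gives a Stein cobordism $X$ from $Y_-$ to $Y$. The induced map $F_X:HF(-Y)\to HF(-Y_-)$ sends $c(\xi)$ to $c(\xi_-)$; see \cite{OScontact,HKM} and \cite[Theorem 1.5]{Bal}. We let $F_X$ act on polynomials coefficient by coefficient.

\begin{proposition}\label{prop:untwist}
We have $F_X(C_\phi)=q^s(1+q)\,C_{\phi t_B^{-1}}$ for some $s\in\Z$. If $c(\xi_-)\neq0$, then $s=0$.
\end{proposition}

\begin{proof}
The cobordism $X\cup W$ is built on $Y_-$ from two handles. They are attached along parallel copies of $B$ in a page, with framings $-1$ and $0$ relative to the page. Sliding the first over the second gives
\[
X\cup W\cong W_-\,\#\,\overline{\mathbb{CP}}{}^2 .
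\]
The exceptional sphere $E$ is formed from the two cores, so it meets the cocore of $W$ once. That cocore is disjoint from $X$. By the twisted composition law \cite[Theorem 3.9]{OStri}, the map $F_X\circ\uF_W$ agrees, up to a power of $q$, with the map of $X\cup W$ weighted by the cocore.

The blow-up formula \cite[Theorem 3.7]{OStri} states that a $\Sc$ structure whose Chern class evaluates to $\pm(2l+1)$ on $E$ induces $U^{l(l+1)/2}$ times the corresponding map for $W_-$. (In the hat theory $U=0$.) It is proved by counting triangles in a genus one summand of the diagram, and so it holds with weights. Since $U$ annihilates the contact class, only $l=0$ contributes. The two $\Sc$ structures with $l=0$ differ by $\PD[E]$, so their weights differ by a factor of $q$. This proves the formula.

If $c(\xi_-)\neq0$, then $F_X(C_\phi)$ and $(1+q)\,C_{\phi t_B^{-1}}$ are both polynomials with non-zero constant term. Hence $s=0$.
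\end{proof}

\begin{corollary}\label{cor:degree}
If $k\geq0$ and $c(S,\phi\,t_B^{-k})\neq0$, then $k\leq\deg C_\phi\leq v$.
\end{corollary}

\begin{proof}
Legendrian surgery preserves the non-vanishing of $c$, so we may apply Proposition \ref{prop:untwist} $k$ times with $s=0$. A linear map then carries $C_\phi$ to $(1+q)^k\,C_{\phi t_B^{-k}}$, which has degree at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(2)]
Fix $d\geq1$. Let $S$ be the torus $\mathbb{R}^2/\Z^2$, with coordinates $(x,y)$, minus small disks centered at $(0,\frac14)$ and $(0,\frac34)$. Call the boundaries of these disks $B$ and $B'$, respectively. Consider the curves
\[
\ell=\{y=0\},\qquad \ell'=\{y=\tfrac12\},\qquad h=\{x=\tfrac12\}.
\]
Let $e$ be the closed geodesic through the origin with direction $(1,d)$. Let $a$ be the vertical arc from $B$ to $B'$ that crosses $\ell'$. It misses $\ell$ and $e$. For $k\geq0$, set
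\[
\phi_k=t_\ell\,t_{\ell'}^{-1}\,t_B^{\,k+1}\,t_{B'}\,t_e ,
\]
composing from right to left. The chain relation $(t_{\ell'}t_ht_\ell)^4=t_Bt_{B'}$ shows that $\phi_k$ is a product of right-handed twists. It therefore supports a Stein fillable contact structure, and $c(S,\phi_k)\neq0$.

We first compute the two invariants. The map $\phi_0$ is right-veering, so $v\geq0$ for $\phi_0$. On the other hand, $\phi_0t_B^{-1}(a)=t_{\ell'}^{-1}t_{B'}(a)$ lies strictly to the left of $a$ at $B$. So $v=0$ for $\phi_0$, and $v=k$ for $\phi_k$.

Capping off $B$ makes $\ell$ and $\ell'$ isotopic, and leaves the monodromy $t_{B'}t_e$. Hence $H_1(Y')=\Z^2/\langle e\rangle$, which is identified with $\Z$ by intersecting with $e$. The class of $K$ is $\pm[\phi_k(a)-a]=\pm[\ell']$, and $|\ell'\cdot e|=d$. So the first invariant is indeed $d$.

Let $k\geq d$, and let $c_m$ and $c_m^-$ be the coefficients of $C_{\phi_k}$ and $C_{\phi_{k-1}}$. Proposition \ref{prop:untwist} gives
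\begin{equation}\label{eq:recursion}
F_X(c_m)=c_m^-+c_{m-1}^- ,
\end{equation}
and this relation holds for every $k\geq1$.

Suppose that $d=1$. Then $\spc_0$ is the only $\Sc$ structure on $W$ extending $\spt_{\xi'}$, and it sends $c(\xi')$ to $\sum_mc_m$. By \eqref{eq:recursion}, $F_X$ annihilates this sum. But $F_X(c(\xi))=c(\xi_-)\neq0$. So no $\Sc$ structure sends $c(\xi')$ to $c(\xi)$.

Suppose now that $d\geq2$. The class $[B]$ has order exactly $d$ in $H_1(Y)$, for any $k$. To see this, note that in the exterior of $K$ the meridian of $K$ has order $d$, so every longitude has infinite order. The manifold $Y$ is obtained by filling a longitude, and $B$ is homologous in $Y$ to the meridian. Since $c_m$ lies in the $\Sc$ structure $\spt_\xi+m\,\PD[B]$, the classes $c_m$ and $c_{m'}$ lie in the same summand exactly when $m\equiv m'\pmod d$.

We claim that $c_0,\dots,c_k$ are linearly independent for every $k\geq0$. This holds for $k=0$. For $k\geq1$, consider a relation $\sum_m\lambda_mc_m=0$. We may assume that all the indices in it are congruent modulo $d$. Apply \eqref{eq:recursion}. The two resulting sums lie in different summands, so
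\[
\sum_m\lambda_mc_m^-=0\qquad\text{and}\qquad\sum_m\lambda_mc_{m-1}^-=0 .
\]
By induction, the first equation gives $\lambda_m=0$ for $m\leq k-1$, and the second gives $\lambda_m=0$ for $m\geq1$. This proves the claim.

For $k\geq d$, the sum $\sum_{m\equiv j}c_m$ contains $c_d$ when $j\equiv0$, and it omits $c_0$ otherwise. So it never equals $c_0$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
The counterexample with $d=1$ can be confirmed without Theorem \ref{thm:main}. Only one $\Sc$ structure on $W$ extends $\spt_{\xi'}$, so \eqref{eq:baldwin} would give $F^+_W(c^+(\xi'))=c^+(\xi)$. The surgery exact triangle gives $F^+_X\circ F^+_W=0$, and this would force $c^+(\xi_-)=0$. But $\xi_-$ is Stein fillable.
\end{remark}

\begin{remark}\label{rem:sharp}
By Corollary \ref{cor:degree}, the polynomial $C_{\phi_k}$ has degree $k=v$ for all $d\geq1$ and $k\geq0$. The same is true for the annulus with monodromy $t_B^k$, which has $d=0$.
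\end{remark}

\section{Capping off and Giroux torsion}

We use the following theorem of Ghiggini and Honda \cite[Theorem 2]{GH}. A full Lutz twist along a pre-Lagrangian torus $T$ multiplies the twisted contact class in $\widehat{HF}$ by $e^{[T]}-1$, up to a unit. Here the coefficients may be any algebra over the group ring of $H_2$.

\begin{proof}[Proof of the inequality in Theorem \ref{thm:torsion}]
In $R$, the element $e^{[T_j]}-1$ becomes $1+q^{K\cdot T_j}$. Since $\uF_W$ is $R$-linear, $C_\phi$ is divisible in $\widehat{HF}(-Y)\otimes R$ by
\[
\prod_{j=1}^k\bigl(1+q^{K\cdot T_j}\bigr).
\]
By Theorem \ref{thm:main}, $C_\phi$ is non-zero and its exponents lie between $0$ and $v$. Hence no factor vanishes, and $\sum_j|K\cdot T_j|\leq v$.
\end{proof}

For the examples, let $T$ be the torus with coordinates $(x,y)$, let $\theta\in\mathbb{R}/2\pi\Z$, and fix an integer $p\geq2$. On $T^3=T\times S^1$, put
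\[
\mu_\theta=\cos(p\theta)\,dx-\sin(p\theta)\,dy,\qquad \xi_p=\ker\mu .
\]
This contact structure is obtained from the Stein fillable one by $p-1$ full Lutz twists along $T$. The circle $L=\{0\}\times S^1$ is Legendrian, and its contact framing is $-p$ relative to the product framing. Contact $(+p)$-surgery on $L$ depends on the sign of one stabilization. The contactomorphism $(x,y,\theta)\mapsto(x,-y,-\theta)$ reverses $L$, and so it interchanges the two choices.

\begin{lemma}\label{lem:tight}
Contact $(+p)$-surgery on $L\subset(T^3,\xi_p)$ yields the Stein fillable contact structure on $\#^2(S^1\times S^2)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{Con} and the discussion following it, this surgery is inadmissible transverse surgery, with the product framing, on the positive transverse push-off of $L$. We construct a convenient model for that push-off.

The map $(x,y,\theta)\mapsto(x+\frac sp\sin p\theta,\;y+\frac sp\cos p\theta,\;\theta)$ pulls $\mu$ back to $\mu+s\,d\theta$. So, for $\varepsilon>0$, the push-off is the circle $L_0=\{0\}\times S^1$ in the contact structure $\ker(d\theta+\varepsilon\mu)$.

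Let $(r,\varphi)$ be polar coordinates on a small disk $D_0$ about $0\in T$. Let $\eta$ be a $1$-form on $T$ that equals $r^2d\varphi$ on $D_0$. Choose smooth maps $g_s:T\to T$, for $s\in[0,1]$, which have non-negative Jacobian and are the identity outside $D_0$. We take $g_0=\mathrm{id}$, and we take $g_1$ to be constant near $0$. The form
\[
\lambda_s=d\theta+\varepsilon\,g_s^*\mu_\theta+\delta\,\eta
\]
satisfies
\[
\lambda_s\wedge d\lambda_s=d\theta\wedge\bigl(\delta\,d\eta+\varepsilon^2p\,g_s^*(dx\wedge dy)-\varepsilon\delta\,\eta\wedge g_s^*\partial_\theta\mu_\theta\bigr).
\]
For small $\varepsilon$ this is positive over $D_0$, for all $\delta>0$. For $\delta$ small compared with $\varepsilon^2$ it is positive elsewhere as well. When $s=0$, it stays positive as $\delta$ decreases to $0$. The circle $L_0$ is transverse throughout. We may therefore perform the surgery using $\lambda_1$, which equals $d\theta+\delta\rho\,d\varphi$ near $L_0$, where $\rho=r^2$.

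To do so, remove $L_0$ and extend this formula to $\rho\in[-1,0]$. This gives a contact form $\lambda$ on $T_0\times S^1$, where $T_0$ is a one-holed torus, and $\lambda(\partial_\theta)=1$. Then glue in $\partial T_0\times D^2$, carrying a contact form $f_1\,d\theta-f_2\,d\varphi$. Here $f_2>0$, and $f_1>0$ away from the core.

The result is the boundary of $T_0\times D^2$. Give this $4$-manifold a product symplectic form $\omega$, and round its corner symmetrically. Away from the corner and the solid torus, the kernel of $\omega$ on the boundary is spanned by $\partial_\theta$. On the corner and the solid torus it is spanned by a non-negative combination of $\partial_\theta$ and $-\partial_\varphi$. The contact form is positive on this vector field, so $\lambda\wedge\omega>0$.

The contact structure is thus weakly fillable, and hence tight. The only tight contact structure on $\#^2(S^1\times S^2)$ is the Stein fillable one \cite{Eli}.
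\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:torsion}]
Take $p=k+1$. We use the standard open book for positive contact surgery; see \cite[Section 4]{LS}. Let $(S',\phi')$ support $\xi_p$, with $L$ on a page and with the page framing equal to the contact framing. Stabilize along an arc that runs from $\partial S'$ to $L$, once around $L$, and back. Call the new page $S$ and the new twist curve $\ell$. Then $\ell$, $L$ and a component $B$ of $\partial S$ bound a pair of pants, and a curve parallel to $B$ is a Legendrian stabilization of $L$. Contact $(+p)$-surgery on $L$ is supported by
\[
\bigl(S,\;\phi=t_B^{\,p-1}\,t_L^{-1}\,t_\ell\,\phi'\bigr).
\]
By Lemma \ref{lem:tight}, this open book supports the Stein fillable structure on $\#^2(S^1\times S^2)$, so $\widehat c(\xi)\neq0$. Capping off $B$ makes $\ell$ isotopic to $L$, and so returns $(S',\phi')$.

Let $a$ be the cocore of the stabilizing handle, oriented away from $B$. It is fixed by $\phi'$, and both $a$ and $\ell$ miss $L$. Hence $\phi(a)=t_B^{\,p-1}t_\ell(a)$. The twist $t_\ell$ fixes an essential arc from $B$ to itself in the pair of pants, so its fractional Dehn twist coefficient at $B$ is zero. By \eqref{eq:fdtc}, we do not have $t_\ell(a)\geq t_B(a)$. Therefore $v\leq p-1=k$.

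The inequality already proved gives $K\cdot T\neq0$ and $k\,|K\cdot T|\leq v\leq k$. So $v=k$ and equality holds.
\end{proof}

In this example the whole polynomial is determined: $C_\phi=(1+q)^k\,c(\xi)$. Its constant term is non-zero, while its value at $q=1$, which is $F_W(c(\xi'))$, vanishes.

\end{document}
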